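# A short proof of strong convergence of the Euler scheme for Lévy-driven SDEs with Hölder drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn and Schilling proved strong well-posedness, and a strong rate for the Euler–Maruyama scheme, for SDEs with Hölder drift driven by a Lévy process whose density satisfies a gradient estimate. We give a short, self-contained proof of their theorem. The ordinary chain rule gives a bound on the conditional mean increments of the difference of two approximate solutions. A dyadic martingale decomposition turns this into a bound on the difference itself. The proof uses no Kolmogorov equation, no Itô formula and no second derivatives of the semigroup.

## 1. Introduction

### 1.1 The theorem

Let $L$ be a Lévy process in $\mathbb R^d$ with triplet $(\ell,0,\nu)$. Consider the equation

$$X_t=x_0+\int_0^t b(r,X_r)\,dr+L_t. \tag{1}$$

Given $T>0$ and $n\in\mathbb N$, put $h=T/n$ and $\kappa(r)=h\lfloor r/h\rfloor$. The Euler–Maruyama scheme is

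$$X^n_t=x_0+\int_0^t b\big(\kappa(r),X^n_{\kappa(r)}\big)\,dr+L_t,\qquad 0\le t\le T. \tag{2}$$

Writing left limits inside $b$, as in [1], changes nothing: paths have only countably many jumps, and almost surely none occurs at a grid point. We make three assumptions.

* **(G)** For $t>0$, $L_t$ has a density $\rho_t\in C^1(\mathbb R^d)$. There is $\alpha\in(1,2]$ such that, for each $T>0$ and some $c=c(T)>0$,
$$\int_{\mathbb R^d}|\nabla\rho_t(y)|\,dy\le c\,t^{-1/\alpha},\qquad 0<t\le T.$$
* **(J)** $\int_{|z|\le1}|z|^\gamma\,\nu(dz)<\infty$ for some $\gamma\in[1,2]$.
* **(B)** The drift $b:[0,\infty)\times\mathbb R^d\to\mathbb R^d$ is bounded, and for some $\beta,\eta\in(0,1]$,
$$|b(t,x)-b(s,y)|\le C\big(|x-y|^\beta+|t-s|^\eta\big).$$

**Theorem.** *Assume (G), (J) and (B). Assume also the balance condition*

$$2\alpha-\gamma(1-\beta)>2, \tag{3}$$

*or, more generally, that $\beta>1-\alpha/2$. Then (1) has a pathwise unique strong solution $(X_t)_{t\ge0}$. For all $p>0$ and $T>0$ there is a constant $C$ such that*

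$$\mathbb E\sup_{0\le t\le T}|X_t-X^n_t|^p\le C\,n^{-\min\{1,\;p\beta/\gamma,\;p\eta\}}\qquad\text{for all }n\in\mathbb N. \tag{4}$$

*The same holds if the integrand in (2) is replaced by $b(r,X^n_{\kappa(r)})$.*

This contains the main theorem of Kühn and Schilling [1, Theorem 2.1], where $\gamma$ is called $\gamma_0$. They assume (3). They also require $\rho_t\in C^2$ and $p\le\gamma_\infty$, where $\int_{|z|\ge1}|z|^{\gamma_\infty}\nu(dz)<\infty$.

### 1.2 Previous results and proofs

Earlier proofs follow one of two routes.

**The Kolmogorov equation.** Priola [2] proved pathwise uniqueness for nondegenerate symmetric $\alpha$-stable noise with $\alpha\ge1$ and $\beta>1-\alpha/2$. Chen, Song and Zhang [3] treated much more general noise. Euler rates were obtained by Menoukeu Pamen and Taguchi [4], by Mikulevičius and Xu [5], and in [1].

The proof in [1] constructs a classical solution of a nonlocal parabolic equation and estimates its gradient in Hölder norms. It then extends Itô's formula to functions of that regularity and bounds the resulting jump integrals.

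The shortest treatment of this kind that we know is by Li and Zhao [6]. They consider time-independent drift and assume only that the characteristic exponent satisfies $\operatorname{Re}\psi(\xi)\ge c|\xi|^\alpha$ for large $|\xi|$. For $\alpha\in(0,2)$, $\beta\in(1-\alpha/2,1)$ and all $p>0$, they bound the left side of (4) by $C\,\mathbb E(1\wedge|L_{1/n}|^{p\beta})$. Their proof rests on a regularity theorem for the resolvent equation, obtained from Littlewood–Paley theory and earlier work of Zhao, and on a generalised Itô formula.

**Stochastic sewing.** Butkovsky, Dareiotis and Gerencsér [7] obtain the better $L^p$ rate $\frac12+\min\{\frac\beta\alpha,\frac12\}$, up to an arbitrarily small loss. Their drift is time-independent. Besides the gradient estimate, they assume generator and moment bounds with the same index $\alpha$. The proof uses a shifted stochastic sewing lemma and a quantitative John–Nirenberg inequality. See [8] for an exposition in the stable case.

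### 1.3 What is new

The contribution of this paper is the proof. We do not claim the range $\beta>1-\alpha/2$, $p>0$ as new, since it appears in [6] for time-independent drift. Nor do we recover the sharper rate of [7] or the case $\alpha\le1$.

Let $Z=X-Y$ be the difference of two solutions. The noise cancels, so $Z$ has Lipschitz paths. Put

$$a=\frac{1-\beta}{\alpha},\qquad \theta=1-a.$$

The argument has two steps, and both tolerate the error made by the Euler scheme.

1. The conditional mean increment $\mathbb E[Z_t-Z_s\mid\mathcal F_s]$ is of order $(t-s)^\theta|Z_s|$. This compares only the conditional *laws* of $X$ and $Y$, and needs only one derivative of the semigroup of $L$ (Lemma 2).
2. A process with Lipschitz paths is controlled by its conditional mean increments as soon as $\theta>1/2$, that is, as soon as $\beta>1-\alpha/2$ (Lemma 3).

Compared with the first route, there is no equation to solve and no regularity theory. The generator of $L$ never appears. Compared with the second route, we do not approximate the increments of $Z$ by freezing the drift, so there is no freezing error to estimate. Neither shifted sewing nor John–Nirenberg is needed. Existence, uniqueness and the rate all follow from one stability estimate.

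The individual tools are known. The dyadic argument of Lemma 3 is of the kind used by Peligrad and Utev [9]. For $q\ge2$, its first half is the simplest case of Lê's stochastic sewing lemma [10], the case in which the conditional remainder vanishes. Duhamel's formula is standard in weak-error analysis; compare [11], where test functions are also taken in the same space as the drift. To our knowledge, combining these tools as in steps 1 and 2 is new. All lemmas are proved in full.

### 1.4 Conventions and quoted facts

Throughout, $(\mathcal F_t)$ is any complete filtration such that $L$ is adapted and $L_t-L_s$ is independent of $\mathcal F_s$ for $s<t$. Solutions are adapted to such a filtration. A solution is strong if it is adapted to the completed filtration of $L$.

We write $\mathbb E_s=\mathbb E[\,\cdot\mid\mathcal F_s]$ and $P_tf(x)=\mathbb Ef(x+L_t)$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. For functions on $\mathbb R^d$ we put

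$$|f|_\infty=\sup_x|f(x)|,\qquad |f|_\beta=|f|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\beta},$$

so that $|f\cdot g|_\beta\le|f|_\beta|g|_\beta$. We fix $T$, and all times lie in $[0,T]$. Constants $C$ may change from line to line. They depend only on $d,T,p,q$, the law of $L$, and the exponents and bounds in (G), (J), (B).

We quote two textbook results. The first is the Lévy–Itô decomposition [12, §19], recalled in Lemma 5. The second is the Burkholder–Davis–Gundy (BDG) inequality [13, Chapter IV]: a càdlàg martingale $M$ with $M_0=0$ satisfies
$$\|M_t\|_q\le C\big\|[M]_t^{1/2}\big\|_q,\qquad 1\le q<\infty.$$
We use it only for discrete-time martingales and for the compensated small jumps of $L$. In both cases $[M]$ is the sum of the squared jumps.

## 2. The weak estimate

We consider processes of the form

$$X_t=X_0+\int_0^tV_r\,dr+L_t, \tag{5}$$

where $X_0\in\mathbb R^d$ and $V$ is bounded and progressively measurable.

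**Lemma 1.** *Let $f:\mathbb R^d\to\mathbb R$ satisfy $|f|_\beta\le1$. For $0<t\le T$,*

$$|\nabla P_tf|_\beta\le c\,t^{-1/\alpha},\qquad |\nabla P_tf|_\infty\le C\,t^{-a}. \tag{6}$$

*If $X$ has the form (5) and $s<t$, then*

$$\mathbb E_sf(X_t)=P_{t-s}f(X_s)+\int_s^t\mathbb E_s\big[V_r\cdot\nabla P_{t-r}f(X_r)\big]\,dr. \tag{7}$$

*Proof.* For bounded continuous $g$, assumption (G) gives $P_tg\in C^1$ and

$$\nabla P_tg(x)=-\int g(x+y)\nabla\rho_t(y)\,dy,\qquad |\nabla P_tg|_\infty\le c\,t^{-1/\alpha}|g|_\infty. \tag{8}$$

The identity in (8), with $g=f$, yields the first bound in (6).

Let $f_\lambda$ be a standard mollification of $f$ at scale $\lambda>0$. Then $|f-f_\lambda|_\infty\le\lambda^\beta$ and $|\nabla f_\lambda|_\infty\le C\lambda^{\beta-1}$. Hence

$$|\nabla P_tf|_\infty\le|P_t\nabla f_\lambda|_\infty+|\nabla P_t(f-f_\lambda)|_\infty\le C\lambda^{\beta-1}+c\,t^{-1/\alpha}\lambda^\beta.$$

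The choice $\lambda=t^{1/\alpha}$ gives the second bound in (6).

For (7), fix $t$. The path
$$r\longmapsto X_r+L_t-L_r=X_0+\int_0^rV_u\,du+L_t$$
is Lipschitz, with derivative $V_r$ almost everywhere. By the ordinary chain rule,

$$f_\lambda(X_t)=f_\lambda(X_s+L_t-L_s)+\int_s^tV_r\cdot\nabla f_\lambda(X_r+L_t-L_r)\,dr.$$

Since $L_t-L_r$ is independent of $\mathcal F_r$, applying $\mathbb E_r$ to the integrand gives $V_r\cdot\nabla P_{t-r}f_\lambda(X_r)$. Applying $\mathbb E_s$ to the whole identity therefore proves (7) for $f_\lambda$.

Now let $\lambda\to0$. By (8), $|\nabla P_{t-r}(f-f_\lambda)|_\infty\le c\lambda^\beta(t-r)^{-1/\alpha}$. This is integrable in $r$ because $\alpha>1$, so (7) passes to the limit. ∎

Fix $q\in(1,\infty)$. For $\varepsilon\ge0$, call a process of the form (5) an **$\varepsilon$-solution** if

$$\|V_r-b(r,X_r)\|_q\le\varepsilon\qquad\text{for all }r\in[0,T].$$

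Every solution of (1) is a $0$-solution.

**Lemma 2.** *There are constants $\tau_0>0$ and $C$ with the following property. If $X,Y$ are $\varepsilon$-solutions and $Z=X-Y$, then*

$$\|\mathbb E_s(Z_t-Z_s)\|_q\le C\big(\|Z_s\|_q+\varepsilon\big)(t-s)^\theta\qquad\text{whenever }0<t-s\le\tau_0.$$

*Proof.* Fix $s<T$ and write $D_tf=f(X_t)-f(Y_t)$. With $\tau_0$ to be chosen below, let

$$W=\sup\Big\{(t-s)^a\,\|\mathbb E_sD_tf\|_q\;:\;s<t\le(s+\tau_0)\wedge T,\ \ |f|_\beta\le1\Big\}.$$

Note that $W\le2T^a<\infty$. Take $t$ and $f$ as in this supremum, and for $s<r<t$ put
$$g_r=b(r,\cdot)\cdot\nabla P_{t-r}f.$$
By (6), $|g_r|_\beta\le C(t-r)^{-1/\alpha}$. So, up to this factor, $g_r$ is again an admissible test function.

Subtract (7) for $Y$ from (7) for $X$. This gives

$$\mathbb E_sD_tf=D_s(P_{t-s}f)+\int_s^t\mathbb E_s\big[D_rg_r+R_r\big]\,dr,$$

where, writing $V^X$ and $V^Y$ for the two integrands in (5),

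$$R_r=\big(V^X_r-b(r,X_r)\big)\cdot\nabla P_{t-r}f(X_r)-\big(V^Y_r-b(r,Y_r)\big)\cdot\nabla P_{t-r}f(Y_r).$$

By (6), we have $|D_s(P_{t-s}f)|\le C(t-s)^{-a}|Z_s|$ and $\|R_r\|_q\le2c\,\varepsilon\,(t-r)^{-1/\alpha}$. We bound $\mathbb E_sD_rg_r$ by the definition of $W$. Altogether,

$$\|\mathbb E_sD_tf\|_q\le C(t-s)^{-a}\|Z_s\|_q+C\int_s^t(t-r)^{-1/\alpha}\big[W(r-s)^{-a}+\varepsilon\big]\,dr.$$

Both $1/\alpha$ and $a$ are less than $1$, so $\int_s^t(t-r)^{-1/\alpha}(r-s)^{-a}\,dr=C(t-s)^{1-1/\alpha-a}$. Multiplying by $(t-s)^a$ and taking the supremum, we obtain

$$W\le C\big(\|Z_s\|_q+\varepsilon\big)+C\tau_0^{1-1/\alpha}\,W,$$

with $C$ independent of $\tau_0$. Choose $\tau_0$ so that $C\tau_0^{1-1/\alpha}\le\frac12$. Then $W\le C(\|Z_s\|_q+\varepsilon)$.

Finally, take the components of $b(r,\cdot)$ as test functions:

$$\|\mathbb E_s(Z_t-Z_s)\|_q\le\int_s^t\big[CW(r-s)^{-a}+2\varepsilon\big]\,dr\le C\big(\|Z_s\|_q+\varepsilon\big)(t-s)^\theta.\qquad∎$$

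## 3. From the weak estimate to a strong one

**Lemma 3.** *Suppose $\theta>\max\{1/2,1/q\}$. Let $Z$ be an adapted process on $I=[s_0,s_1]$ whose paths are Lipschitz with a deterministic constant $\Lambda$. Suppose that*

$$\|\mathbb E_s(Z_t-Z_s)\|_q\le K(t-s)^\theta\qquad\text{for all }s<t\text{ in }I.$$

*Then*

$$\Big\|\sup_{t\in I}|Z_t-Z_{s_0}|\Big\|_q\le CK|I|^\theta,$$

*where $C$ depends only on $d,q,\theta$, and in particular not on $\Lambda$.*

*Proof.* Put $m=\min\{q,2\}$, so that $m>1$ and $\theta>1/m$. For martingale differences $\xi_1,\dots,\xi_N$, the BDG inequality and the triangle inequality in $L^{q/m}$ give

$$\Big\|\sum_i\xi_i\Big\|_q\le C\Big\|\Big(\sum_i|\xi_i|^m\Big)^{1/m}\Big\|_q\le CN^{1/m}\max_i\|\xi_i\|_q. \tag{9}$$

Fix $s<t$ in $I$. Let $\pi_k$ be the partition of $[s,t]$ into $2^k$ equal intervals, and put

$$A_k=\sum_{[u,v]\in\pi_k}\mathbb E_u(Z_v-Z_u).$$

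Then $Z_t-Z_s-A_k$ is a sum of $2^k$ martingale differences, each bounded by $2\Lambda2^{-k}(t-s)$. Since $m>1$, (9) shows that $A_k\to Z_t-Z_s$ in $L^q$.

Next, with $w$ denoting the midpoint of $[u,v]$,

$$A_{k+1}-A_k=\sum_{[u,v]\in\pi_k}(\mathbb E_w-\mathbb E_u)(Z_v-Z_w).$$

This too is a sum of $2^k$ martingale differences. Each has $L^q$ norm at most
$$2\|\mathbb E_w(Z_v-Z_w)\|_q\le2K\,2^{-k\theta}(t-s)^\theta.$$
Also $\|A_0\|_q\le K(t-s)^\theta$. Telescoping and using (9), we get

$$\|Z_t-Z_s\|_q\le K(t-s)^\theta\Big(1+C\sum_{k\ge0}2^{k(1/m-\theta)}\Big)\le CK(t-s)^\theta. \tag{10}$$

The supremum is handled by Kolmogorov's chaining argument. Take $[s,t]=I$ in the definition of $\pi_k$. Every dyadic point of $I$ is reached from $s_0$ using at most one interval from each $\pi_k$. By continuity,

$$\sup_{t\in I}|Z_t-Z_{s_0}|\le\sum_{k\ge0}\ \max_{[u,v]\in\pi_k}|Z_v-Z_u|.$$

By (10), the $k$-th term has $L^q$ norm at most $2^{k/q}\,CK(2^{-k}|I|)^\theta$. These bounds are summable because $\theta>1/q$. ∎

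**Proposition 4 (stability).** *Suppose $\theta>\max\{1/2,1/q\}$. Any two $\varepsilon$-solutions $X,Y$ satisfy*

$$\Big\|\sup_{0\le t\le T}|X_t-Y_t|\Big\|_q\le C\big(|X_0-Y_0|+\varepsilon\big).$$

*Proof.* The noise cancels in $Z=X-Y$. Thus $Z$ is bounded, and its paths are Lipschitz with a deterministic constant. Let $I=[s_0,s_1]$ have length at most $\tau\le\tau_0$, and put $N=\|\sup_I|Z|\|_q<\infty$.

By Lemma 2, we may apply Lemma 3 on $I$ with $K=C(N+\varepsilon)$. Therefore

$$N\le\|Z_{s_0}\|_q+C\tau^\theta(N+\varepsilon).$$

Fix $\tau$ with $C\tau^\theta\le\frac12$. Then $N+\varepsilon\le2(\|Z_{s_0}\|_q+\varepsilon)$. Apply this successively to $\lceil T/\tau\rceil$ consecutive intervals covering $[0,T]$, and add the resulting bounds. ∎

## 4. Proof of the theorem

So far the Lévy measure has played no role. It enters only through the following elementary lemma.

**Lemma 5.** *We have $\mathbb E(1\wedge|L_t|)^\gamma\le Ct$ for $0\le t\le T$. Moreover, $\alpha\le\gamma$.*

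*Proof.* By the Lévy–Itô decomposition, $L_t=\ell t+M_t+H_t$. Here $M$ is the martingale of compensated jumps of size less than $1$, and $H$ is the compound Poisson process of the remaining jumps. We have $|\ell t|^\gamma\le Ct$ and $\mathbb P(H_t\ne0)\le t\,\nu(|z|\ge1)$. Since $1\le\gamma\le2$, BDG gives

$$\mathbb E|M_t|^\gamma\le C\,\mathbb E\Big(\sum_{r\le t}|\Delta M_r|^2\Big)^{\gamma/2}\le C\,\mathbb E\sum_{r\le t}|\Delta M_r|^\gamma=Ct\int_{|z|<1}|z|^\gamma\,\nu(dz).$$

Together with (J), this proves the first claim.

For the second, let $t$ be so small that $\lambda:=t^{1/\alpha}/(2c)\le1$, and put $g(x)=|x|\wedge\lambda$. By (8), $|\nabla P_tg|_\infty\le\frac12$. By the first claim and Jensen's inequality, $|P_tg-g|_\infty\le\mathbb E(1\wedge|L_t|)\le Ct^{1/\gamma}$. Hence, for $|x|=\lambda$,

$$\lambda=g(x)-g(0)\le\tfrac12\lambda+Ct^{1/\gamma}.$$

So $t^{1/\alpha}\le Ct^{1/\gamma}$ for all small $t$, which forces $\alpha\le\gamma$. ∎

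**The exponents.** If (3) holds, then $\gamma\ge\alpha$ and $(\alpha-2)^2\ge0$ give

$$1-\beta<\frac{2(\alpha-1)}{\gamma}\le\frac{2(\alpha-1)}{\alpha}\le\frac\alpha2.$$

So under either hypothesis of the theorem we have $\beta>1-\alpha/2$, that is, $\theta>1/2$. Given $p>0$, set

$$q=\max\{p,\gamma/\beta\}\ge\alpha>1.$$

Then $\theta=(1-1/\alpha)+\beta/\alpha>\beta/\gamma\ge1/q$. Hence Proposition 4 applies with this $q$.

**The Euler scheme is an approximate solution.** The process $X^n$ has the form (5), with $V_r=b(\kappa(r),X^n_{\kappa(r)})$ or $V_r=b(r,X^n_{\kappa(r)})$. In both cases $|X^n_r-X^n_{\kappa(r)}|\le Ch+|L_r-L_{\kappa(r)}|$. Since $b$ is bounded and Hölder continuous,

$$|V_r-b(r,X^n_r)|\le C\Big(h^\eta+h^\beta+\big(1\wedge|L_r-L_{\kappa(r)}|\big)^\beta\Big).$$

Because $\beta q\ge\gamma$, Lemma 5 bounds the $L^q$ norm of the last term by $Ch^{1/q}$. Also $h^\beta\le Ch^{1/q}$, because $\beta\ge1/q$. Thus $X^n$ is an $\varepsilon_n$-solution with

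$$\varepsilon_n=Cn^{-\min\{1/q,\;\eta\}}=Cn^{-\min\{1/p,\;\beta/\gamma,\;\eta\}}.$$

**Existence.** Work in the completed filtration of $L$. For $k\ge n$, both $X^k$ and $X^n$ are $\varepsilon_n$-solutions starting at $x_0$. By Proposition 4, the continuous adapted processes $X^n-L$ form a Cauchy sequence in $L^q(\Omega;C([0,T];\mathbb R^d))$. Denote the limit by $X-L$. For each $t$,

$$\Big\|X^n_t-x_0-\int_0^tb(r,X^n_r)\,dr-L_t\Big\|_q\le T\varepsilon_n\longrightarrow0.$$

Since $b$ is bounded and uniformly continuous, $X$ satisfies (1) almost surely for each $t$. By continuity of $X-L$, it does so for all $t\le T$ simultaneously. So $X$ is a strong solution on $[0,T]$.

**Uniqueness.** Two solutions of (1) with the same noise and filtration are $0$-solutions with the same starting point. They coincide on $[0,T]$ by Proposition 4. As $T$ is arbitrary, the solutions just constructed are consistent. They define a pathwise unique strong solution on $[0,\infty)$.

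**The rate.** Both $X$ and $X^n$ are $\varepsilon_n$-solutions starting at $x_0$, and $p\le q$. By Jensen's inequality and Proposition 4,

$$\mathbb E\sup_{0\le t\le T}|X_t-X^n_t|^p\le\Big\|\sup_{0\le t\le T}|X_t-X^n_t|\Big\|_q^p\le C\varepsilon_n^p\le C\,n^{-\min\{1,\;p\beta/\gamma,\;p\eta\}}.$$

This is (4), and the theorem is proved. ∎

**Remark.** Proposition 4 with $\varepsilon=0$ also shows that the solution depends Lipschitz continuously on $x_0$ in every $L^p$. If $L$ has a Gaussian part and satisfies (G), the theorem holds with $\gamma=2$. The only change is in Lemma 5, where the Gaussian part adds a term with second moment at most $Ct$.
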